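# The exact bias and the ultimate range of unfolding by singular value decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singular value decomposition (SVD) has been seen numerically to unfold ensembles of spectra with unknown, unequal level densities, up to a window size beyond which the number variance comes out too small. We derive the law behind this behavior. For SVD applied to locally averaged spectra of $P$ levels, with a growing number $m$ of trend modes, we obtain the number variance with vanishing additive error for all windows $L$ up to a finite fraction of $P$. The deficit is a cosine integral of $mL/P$ with no adjustable parameter, so it can be added back. The result covers Wigner matrices of random variance, size and band position, and mixtures of the Wigner–Dyson classes. With $m$ chosen well, no correction is needed for $L\ll P/\ln P$ if the level densities are analytic. We prove that no unfolding method has a longer range on this class.

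---

Random matrix theory (RMT) describes the level fluctuations of a wide range of complex quantum systems [1]. Its main long-range prediction concerns a window that holds $L$ levels on average. The variance of the number of levels in it grows as $2\kappa\ln L$, where $\kappa=1/(\beta\pi^2)$ and $\beta=1,2,4$ labels the symmetry class [2]. To test this prediction one must first unfold the spectrum to unit mean spacing.

Unfolding is difficult when the level density changes from one realization to the next, as in the Sachdev–Ye–Kitaev model [3,4]. Fossion *et al.* [5] proposed taking the smooth part of each spectrum from the leading SVD modes of the whole ensemble. Berkovits [6] applied this idea to three *composed* ensembles of real Wigner matrices. The first has a random variance of the matrix elements, the second adds a random matrix size, and the third has a random variance and a random position in the band. His numerical number variance follows RMT, but in the last two ensembles only up to $L\approx500$–$600$ out of $P=4000$ levels. An undershoot beyond that range was reported and left unexplained. Unfolding is known to suppress long-range fluctuations in other settings as well [3,7–9]. To our knowledge there has been no proof that SVD unfolding works, no formula for its bias, and no bound on what a better method could achieve.

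In this letter we supply all three. Theorem 1 gives the number variance after SVD unfolding, for a procedure that differs from that of [6] in three details listed below. We verify its hypotheses for the three ensembles of [6] and for mixtures of Wigner–Dyson classes, which were left open there. Theorem 2 shows that the range of SVD unfolding is optimal. All results are analytical and concern the limit $P\to\infty$.

We begin with the ensemble. There are $M$ independent realizations $a=1,\dots,M$, with increasing levels $E^a_j$. We study $j=1,\dots,P$, and use $p=\lceil P^{1/3}\rceil$ further levels on each side for local averages
$$\bar z_j=\sum_i\phi_i z_{j+i},\qquad \phi_i\propto\phi(i/p),\qquad \sum_i\phi_i=1 .$$
Here $\phi$ is a fixed smooth even probability density supported in $[-1,1]$. We write
$$E^a_j=c_a+c'_a\,G_a(x^a_j/P),\qquad x^a_j=j+\delta^a_j . \tag{1}$$
The $x^a_j$ are the ideally unfolded levels. The offsets $c_a$, the scales $c'_a>0$ and the profiles $G_a$, normalized by $G_a(1)-G_a(0)=1$, are unknown to the observer. If the parameters of a realization are drawn at random, we condition on them. Equation (1) may fail on an event of vanishing probability.

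Fix $\eta>0$, and let $C$ denote constants. The number of modes and the number of realizations satisfy
$$m\to\infty,\qquad m\le P^{3/5},\qquad mP^{\eta}\le M\le P^{C}.$$
We make four assumptions, with constants uniform in $a$ and $j$.

**(A)** On a fixed neighborhood of $[0,1]$, the function $g_a=G_a'$ satisfies $1/C\le g_a\le C$ and $|g_a'|\le C$.

**(B)** Some subspace of $\mathbb R^P$ of dimension $d=o(m)$ approximates the vectors $(PG_a(j/P))_{j\le P}$ with mean square error $o(1)$ per entry, averaged over $a$.

**(C)** The levels are rigid: $\mathbb E|\delta^a_j|^n\le C_{n,\epsilon}P^\epsilon$ for all $n$ and all $\epsilon>0$.

**(D)** Let $\zeta=\bar\delta$, and let $\zeta'$ be the same average with $p$ replaced by $p'=\lceil P^{0.32}\rceil$. Regard sequences as step functions of $u=j/P\in[0,1]$. Then both $\zeta$ and $\zeta'$ satisfy
$$\mathbb E\,\zeta_a(u)\zeta_a(u')=-\kappa_a\ln|u-u'|+R_a(u,u')+o(m^{-1/2}) \tag{2}$$
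in $L^2([0,1]^2)$. Here $1/C\le\kappa_a\le C$, and the kernels $R_a$ are symmetric, uniformly bounded and uniformly Lipschitz.

The unfolding proceeds as follows. Shift and rescale each spectrum so that $E_0=0$ and $E_P=P$. Form the $M\times P$ matrix $\bar E^a_j$, and let $\hat E$ be its SVD truncated after $m$ modes. The unfolded levels are
$$\varepsilon^a_j=j+\frac{E^a_j-\hat E^a_j}{\Delta^a_j},\qquad \Delta^a_j=\frac{E^a_{j+p}-E^a_{j-p}}{2p}. \tag{3}$$
No labels are used. In contrast to [6], we normalize the rows, we average locally before the SVD, and we rescale the residual instead of summing rescaled spacings.

For a sequence $y_1,\dots,y_P$, let $n(z,L)$ be the number of its points in $(z,z+L]$. Call a window *short* if $L\le P^{1/4}$ and *long* otherwise. For short windows, $V[y]$ is the average of $(n(z,L)-L)^2$ over $0\le z\le P-L$. For long windows we also average over a relatively negligible range of lengths. Put $b=\lceil P^{1/20}\rceil$ and $T=\lfloor P-L-b\rfloor$. Then $V[y]$ is the average of $(n(z,L')-L')^2$ over $0\le z\le T$ and $L\le L'\le L+b$.

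Let $\mathcal A$ be any prescribed set of at least $\eta M$ realizations, for example all of them or one symmetry class. Write $\langle\cdot\rangle$ for the average over $\mathcal A$, and set
$$\Sigma^2_{\rm SVD}(L)=\langle V[\varepsilon^a]\rangle,\qquad \Sigma^2_{\rm id}(L)=\langle V[x^a]\rangle .$$
Finally, define
$$\omega(u)=\frac{w(u)}{\int_0^1w},\qquad w(u)=\frac1M\sum_{a=1}^M\kappa_a g_a(u)^2,\qquad \operatorname{Cin}(z)=\int_0^z\frac{1-\cos y}{y}\,dy .$$

**Theorem 1.** *Assume (A)–(D). For any sequence $0<L\le(1-\eta)P$, with $t=L/P$,*
$$\Sigma^2_{\rm SVD}(L)=\Sigma^2_{\rm id}(L)-\mathcal R(L)-\frac{2\langle\kappa_a\rangle}{1-t}\int_0^{1-t}\operatorname{Cin}\!\Big(\pi m t\sqrt{\omega(u)\,\omega(u+t)}\Big)du+o(1) \tag{4}$$
*in probability, where*
$$\mathcal R(L)=\frac1{1-t}\int_0^{1-t}\big\langle R_a(u,u)+R_a(u+t,u+t)-2R_a(u,u+t)\big\rangle\,du=O(t).$$
*In particular, $\Sigma^2_{\rm SVD}(L)-\Sigma^2_{\rm id}(L)\to0$ if and only if $mL/P\to0$.*

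The term $\mathcal R$ is the nonuniversal finite-size part of the ideal variance, and it matters only when $L$ is comparable to $P$. Adding the Cin term to the measured variance therefore restores the universal part $\Sigma^2_{\rm id}-\mathcal R$ over the whole range. For a single symmetry class, $\omega$ can be read from the data, since $\Delta^a_j=g_a(j/P)+o(1)$.

Equation (4) says that SVD acts as a sharp high-pass filter with local cutoff wave number $\pi m\omega(u)/P$. For $L\ll P/m$ and a single class, the Cin term reduces to $(mL/P)^2\int\omega^2/(2\beta)$. For $L\gg P/m$ it cancels the logarithm and the variance saturates. A cosine integral appears in the same way in Berry's semiclassical formula [10], where the cutoff has a physical origin.

The proof has three parts. We express the number variance through level displacements, find what the SVD removes, and compute the effect of removing it.

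For long windows define the quadratic form
$$q(\xi)=\frac1{bT}\sum_{L<l\le L+b}\ \sum_{j=1}^{T}(\xi_{j+l}-\xi_j)^2 ,$$
and let $q(\cdot,\cdot)$ be its bilinear form. The first lemma is deterministic, so it applies to unfoldings that depend on the data. It contains a length-averaged form of the "1/6" relation of French, Mello and Pandey [11].

**Lemma 1.** *Let $A=P^{1/100}$, and let $x_j=j+\delta_j$ be increasing with $|\delta_j|\le A$. For any real sequence $h$ put*
$$\sigma=\frac1P\sum_j|h_{j+1}-h_j|,\qquad \tau=\frac1P\sum_{|h_j|>A}h_j^2 .$$
*For long windows,*
$$V[x-h]-V[x]=q(\delta-h)-q(\delta)+O(\tau+P^{0.26}\sigma+P^{-1/50}).$$
*For short windows the same holds with the $q$ terms omitted.*

*Proof.* We first clip $h$ at $\pm A$, which does not increase $\sigma$. A point with $|h_j|>A$ moves across an interval $I_j$ of length at most $|h_j|$, on which $|z-j|\le2|h_j|$. The counting function changes by at most $k(z)$, the number of these intervals that contain $z$. Clearly $\int k\le P\tau/A$.

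The distances from $z$ to $k$ distinct integers sum to at least $(k^2-1)/4$. Hence $k(z)^2\le\sum_{j:z\in I_j}(4|z-j|+1)$, and so $\int k^2\le9P\tau$. After clipping, $|n-L|=O(A)$. It follows that clipping changes $V$ by $O(\tau)$. It changes $q$ by $O(\tau)$ as well, so we may assume $|h_j|\le A$.

For short windows, divide the range of $z$ into blocks of length between $B=P^{1/4}$ and $2B$. Only $O(B)$ consecutive indices affect a given block. Replace $h$ on these indices by one of its values there. This changes the integral of $(n-L)^2$ over the block by $O(AB\sum|h_{j+1}-h_j|)$, with the sum over those indices. Removing the remaining constant shift changes it by $O(A^3)$. The total change in $V$ is $O(AB\sigma+A^3/B)$, as required.

For long windows, first take an increasing sequence $y_j=j+\xi_j$ with $|\xi_j|\le2A$. Put $S(z)=\#\{j:y_j\le z\}-z+\frac12$. For an interval $J\subset[0,P]$ and a Lipschitz function $f$,
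$$\int_JSf=-\sum_{j\in J}\xi_jf(j)+O\big(A^2\|f\|_\infty+A^2|J|\,\|f'\|_\infty\big), \tag{5}$$
$$\int_JS^2=\sum_{j\in J}\Big(\xi_j^2+\frac1{12}\Big)+O(A^3). \tag{6}$$
Equation (5) follows by integrating
$$S(z)=\lfloor z\rfloor-z+\tfrac12-\sum_j(1_{j\le z}-1_{y_j\le z}).$$
For (6), the integral between $y_j$ and $y_{j+1}$ is $[(\frac12-\xi_j)^3+(\frac12+\xi_{j+1})^3]/3$, and we collect the two terms containing each $\xi_j$.

Now expand $(S(z+L')-S(z))^2$ and use (6) for the squares. The cross term is $-2T^{-1}\int_0^TSf$, with $f(z)=b^{-1}\int_{z+L}^{z+L+b}S$. Here $f=O(A)$ and $f'=O(A/b)$. Applying (5) to $\int Sf$, and again to each $f(j)$, gives
$$V[y]=q(\xi)+\tfrac16+O(A^3/b).$$

We use this for $x$ and for the sorted version of $y=x-h$, whose displacements are still at most $2A$. Sorting by adjacent swaps moves the points by a total of at most $2\sum_{i<j}(y_i-y_j)_+$. Each term is at most $|h_i-h_j|$ and vanishes for $j-i>4A$. The total is thus $O(A^2P\sigma)$, and sorting changes $q$ by $O(A^3\sigma)$. ∎

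We turn to the SVD. From now on, limits of random quantities are in probability. We write $X=O^*(Y)$ if, for every $\epsilon>0$, $|X|\le P^\epsilon Y$ holds simultaneously for all $a,j$ with probability tending to one. By (C), $\delta=O^*(1)$.

After normalization, the trend of a spectrum is $F^0_j=\text{const}+(1+O^*(1/P))\,PG(j/P)$, with a prefactor independent of $j$. Writing $g_j=g(j/P)$, Taylor expansion gives
$$E_j=F^0_j+g_j\delta_j+O^*(1/P),\qquad \bar E_j=F^0_j+g_j\zeta_j+O^*(1/p),\qquad \Delta_j=g_j+O^*(1/p). \tag{7}$$
Define $\rho=\bar E-\hat E$ and $h=x-\varepsilon$. Equations (3) and (7) give
$$h_j=\zeta_j-\rho_j/g_j+O^*\big((1+|\rho_j|)/p\big). \tag{8}$$

The noise $g\zeta$ in (7) is not homogeneous, but a change of variable makes it so on average. Put $v=\int_0^u\omega$ and $\alpha_a=g_a/\sqrt w$. Then
$$\frac1M\sum_a\kappa_a\alpha_a^2=1. \tag{9}$$
The map $y\mapsto y/\sqrt w$ from $L^2(du)$ to $L^2(dv)$ is a multiple of an isometry, so it commutes with SVD truncation. We work in $L^2(dv)$, with norm $|\cdot|_2$. For a family of functions we set $\|\xi\|^2=M^{-1}\sum_a|\xi_a|_2^2$. The Hilbert–Schmidt norm is $\|\cdot\|_{\rm HS}$.

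Let $e_0=1$ and $e_k=\sqrt2\cos\pi kv$. Let $Q_r$ project on $e_0,\dots,e_r$, and put $Q=Q_m$. Define
$$\Phi(\theta)=\sum_{k\ge1}\frac{\cos\pi k\theta}{k}=-\ln\Big|2\sin\frac{\pi\theta}2\Big|,\qquad \Lambda=\sum_{k\ge1}\frac{e_k\otimes e_k}{k}.$$
The kernel of $\Lambda$ is $\Phi(v-v')+\Phi(v+v')$. Its eigenvalues $1/k$ correspond to the familiar normal modes of RMT spectra [5,12].

Call a kernel $R$ *regular* if $\|R\|_{\rm HS}\le C$ and $\|(1-Q_r)R\|_{\rm HS}\le Cr^{-3/4}$ for all $r\ge1$. Since $|(1-Q_r)f|_2\le|f'|_2/(\pi r)$, bounded Lipschitz kernels are regular. So is $\ln|v-v'|$ times a Lipschitz kernel that vanishes on the diagonal. The kernel $\Phi(v+v')$ is regular too: capping it at height $\ln r$ changes it by $O(1/r)$ in $L^2$ and leaves a derivative of $L^2$ norm $O(1+\sqrt{\ln r})$. Summing over dyadic blocks of modes shows that a regular $R$ is trace class, and that $(1-Q_r)R$ has trace norm $O(r^{-1/4})$.

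The function $\ln[(v-v')/(u-u')]$ is Lipschitz. By (2), both $\zeta_a$ and $\zeta'_a$ therefore have the second moment operator
$$\kappa_a\Lambda+\tilde R_a+o_{\rm HS}(m^{-1/2}),\qquad \tilde R_a=R_a-\kappa_a\big[\ln|u-u'|+\Phi(v-v')+\Phi(v+v')\big], \tag{10}$$
with $\tilde R_a$ regular. By (9), the second moment operator of $\alpha_a\zeta_a$, averaged over $a$, is $\Lambda$ plus a regular kernel plus $o_{\rm HS}(m^{-1/2})$.

For independent functions $\xi_a$ with $\mathbb E|\xi_a|_2^4=O^*(1)$, a variance computation gives
$$\Big\|\frac1M\sum_a\big(\xi_a\otimes\xi_a-\mathbb E\,\xi_a\otimes\xi_a\big)\Big\|_{\rm HS}=O^*(M^{-1/2})=o(m^{-1/2}). \tag{11}$$
An error $o_{\rm HS}(m^{-1/2})$ contributes $o(1)$ to the trace against any operator of rank $O(m)$ and norm $O(1)$. This remains true when that operator depends on the data.

**Lemma 2.** *We have*
$$\rho_a/\sqrt w=(1-Q)(\alpha_a\zeta_a)+\nu_a+\chi_a ,$$
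*up to a family of norm $O^*(1/p)$. Here the $\nu_a$ are deterministic, all $\chi_a$ lie in one random subspace $U$ of dimension at most $3m$, and $\|\nu\|+\|\chi\|\to0$.*

*Proof.* Let $\nu_a$ be the approximation error in (B), divided by $\sqrt w$. Choose
$$r=\lceil\max(d+1,\ m^{3/4},\ m\|\nu\|)\rceil .$$
Then $r=o(m)$ and $\|\nu\|^2\ln(m/r)\to0$. By (7),
$$\bar E/\sqrt w=F+Z+\nu',\qquad Z_a=(1-Q_r)(\alpha_a\zeta_a),\qquad \|\nu'-\nu\|=O^*(1/p),$$
where the $F_a$ span at most $2r+1$ dimensions.

By regularity and (11), the sample second moment of $Z$ is $\Lambda'+o_{\rm HS}(m^{-1/2})$, with $\Lambda'=(1-Q_r)\Lambda$. Put $\tilde Z=Z+\nu'$. Every projector $\Pi$ of rank at most $2m$ has $\operatorname{tr}\Lambda'\Pi\le\ln(1+2m/r)$. Hence, uniformly over such projectors,
$$\|\Pi\tilde Z\|^2=\operatorname{tr}\Lambda'\Pi+o(1). \tag{12}$$

Let $X=\hat E/\sqrt w-F$, and let $\Pi$ now project on the span of the $X_a$. Its rank is at most $m+2r+1$. The truncated SVD is a best approximation of rank $m$, so it is at least as good as $F+Q'\tilde Z$ with $Q'=Q_{m-r-1}-Q_r$. This means $\|\tilde Z-X\|\le\|(1-Q')\tilde Z\|$. By Pythagoras and (12),
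$$\|\Pi\tilde Z-X\|^2\le\|\Pi\tilde Z\|^2-\|Q'\tilde Z\|^2=\operatorname{tr}\Lambda'(\Pi-Q)+o(1).$$

We bound the trace by a device known from principal component analysis [13]. Put $\mu_k=|(\Pi-Q)e_k|_2^2\le1$. The $k$th diagonal element of $\Pi-Q$ is $-\mu_k$ for $k\le m$ and $\mu_k$ for $k>m$. Subtracting $1/m$ from $\Lambda'$, and using $\operatorname{tr}(\Pi-Q)\le2r$, gives
$$\operatorname{tr}\Lambda'(\Pi-Q)\le-\sum_{k>r}\Big|\frac1k-\frac1m\Big|\mu_k+O(r/m).$$
Thus both $\|\Pi\tilde Z-X\|$ and the last sum tend to zero.

If $|k-m|\ge\epsilon m$, then $1/k\le\epsilon^{-1}|1/k-1/m|$. The other values of $k$ contribute $O(\epsilon)$ to $\sum\mu_k/k$. As $\epsilon$ is arbitrary,
$$\|(\Pi-Q)Z\|^2=\sum_{k>r}\mu_k/k+o(1)\to0 .$$
Therefore $\chi=QZ-X$ tends to zero, and it lies in the sum of the ranges of $Q$ and $\Pi$. Finally, $\rho/\sqrt w=\tilde Z-X=(1-Q)Z+\nu'+\chi$. ∎

The lemma needs no gap in the singular values, and it does not need trend and noise modes to separate individually.

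*Proof of Theorem 1.* Equation (8) and Lemma 2 give $\|\rho\|=O^*(1)$ and, up to norm $O^*(1/p)$,
$$h=\alpha^{-1}Q(\alpha\zeta)-\alpha^{-1}(\nu+\chi). \tag{13}$$

*Step 1: the errors in Lemma 1 vanish.* The operator $Q$ has norm $O(\ln m)$ on bounded functions. The first term of (13) is thus $O^*(1)$ pointwise, and the rest has norm $o(1)$. Where $|h|>A$, the rest is at least $|h|/2$ in size. Hence $\langle\tau\rangle\to0$.

Write $\nabla z_j=z_{j+1}-z_j$. By (7), $\nabla\bar E_i-\nabla\bar E_j=O^*(1/p)$ for $|i-j|\le p$. Each column of $\rho$ is obtained from that of $\bar E$ by the same orthogonal projection of $\mathbb R^M$. The same bound therefore holds for $\nabla\rho_i-\nabla\rho_j$, in root mean square over $a$. The average of $p$ consecutive $\nabla\rho_i$ is a difference of two values of $\rho$ divided by $p$. It follows that $\|\nabla\rho\|=O^*(1/p)$, and by (8),
$$\|\nabla h\|=O^*(1/p). \tag{14}$$
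Thus $P^{0.26}\langle\sigma\rangle\to0$.

This proves (4) for short windows, where $mt\to0$. For long windows it gives
$$\Sigma^2_{\rm SVD}-\Sigma^2_{\rm id}=\langle q(h)-2q(\delta,h)\rangle+o(1).$$
The partial sums of $\delta-\zeta'$ are $O^*(p')$. Sum by parts, using (14) and $\max|h|\le P^{-1}\sum|h|+\sum|\nabla h|$ for the boundary terms. This gives $\langle|q(\delta-\zeta',h)|\rangle=O^*(p'/p)\to0$. Hence
$$\Sigma^2_{\rm SVD}-\Sigma^2_{\rm id}=\langle q(\zeta'-h)-q(\zeta')\rangle+o(1). \tag{15}$$
We extend $q$ to all of $L^2$ by replacing the sum over $j$ with an integral over $u$. It is then the quadratic form of a positive operator $K$ on $L^2(dv)$, of norm $O(1)$.

*Step 2: $\|\alpha^{-1}Q(\alpha\zeta)-Q\zeta'\|\to0$.* The primitive of $\zeta-\zeta'$ in $u$ is $O^*(p/P)$. A unit vector $f$ in the range of $Q$ has $|f'|_2+\|f\|_\infty=O(m)$. Integration by parts against $f\omega$ gives $|Q(\zeta-\zeta')|_2=O^*(mp/P)\to0$.

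It remains to bound the commutator $[Q,\alpha]\zeta$. Take $r$ as in Lemma 2 and put $\tilde\alpha=Q_r\alpha$. Since $\alpha$ is Lipschitz, $\|\alpha-\tilde\alpha\|_\infty^2=O(1/r)$. The operator (10) has bounded Hilbert–Schmidt norm, so
$$\mathbb E\big|[Q,\alpha-\tilde\alpha]\zeta\big|_2^2=O(\sqrt m/r)\to0 .$$
The bounded operator $[Q,\tilde\alpha]$ annihilates $e_k$ unless $|k-m|\le r$. By (10), the expected weight of $\zeta$ in these modes is $O(r/m)+o(1)$. This proves the claim.

*Step 3: $h$ may be replaced by $Q\zeta'$ in (15).* This needs care, because $\psi=(1-Q)\zeta'$ need not have bounded norm. By (13) and Step 2,
$$\zeta'-h=\psi+\chi'+\alpha^{-1}\chi$$
up to norm $O^*(1/p)$, with $\|\chi'\|\to0$. Each $\chi'_a$ lies in a deterministic space $U_a$ of dimension at most $2m+3$, spanned by $\alpha_a^{-1}\nu_a$ and by $e_k,\ \alpha_a^{-1}e_k$ for $k\le m$.

By (10), the second moment of $\psi_a$ is an operator of norm $O(1/m)$ plus $o_{\rm HS}(m^{-1/2})$. The same holds for $K\psi_a$ and for $\alpha_a^{-1}K\psi_a$. Consequently the projections of $K\psi_a$ on $U_a$ have bounded mean square. By (11), so do the projections of $\alpha_a^{-1}K\psi_a$ on the random space $U$.

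The Cauchy–Schwarz inequality now shows that $\langle q(\psi,\chi')\rangle$ and $\langle q(\psi,\alpha^{-1}\chi)\rangle$ tend to zero. The remainder of norm $O^*(1/p)$ is harmless, since $\|\psi\|=O^*(1)$. The right side of (15) is therefore $\langle q(\psi)-q(\zeta')\rangle+o(1)$. The terms of this average are independent with second moments $O^*(1)$, so we may replace them by their expectations.

*Step 4: the expectation.* We need the trace of (10) against $(1-Q)K(1-Q)-K$, which has rank $O(m)$. The operators $Q$ and $\Lambda$ commute, and $(1-Q)\tilde R_a$ tends to zero in trace norm. The result is
$$-\operatorname{tr}\big[(\kappa_aQ\Lambda+\tilde R_a)K\big]+o(1).$$
The kernel $\Gamma=\kappa_aQ\Lambda+\tilde R_a$ is trace class and continuous except at two corners. Hence $\operatorname{tr}\Gamma K$ is the average of $\Gamma(u,u)+\Gamma(u',u')-2\Gamma(u,u')$ over $u$ and $l$, where $u'=u+t_l$ and $t_l=l/P$.

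Let $\Phi_m$ be the sum of the first $m$ terms of $\Phi$. By (10),
$$\Gamma=R_a+\kappa_a\big[(\Phi_m-\Phi)(v-v')-\ln|u-u'|+(\Phi_m-\Phi)(v+v')\big].$$
The term $R_a$ produces $\mathcal R$. The last term contributes $o(1)$, because $\Phi_m\to\Phi$ in $L^2$. The other two terms in the bracket have the diagonal value $\Phi_m(0)+\ln(\pi\omega(u))$. With $\theta=v'-v\in(0,1]$ and $\theta^*=t_l\sqrt{\omega(u)\omega(u')}$, they contribute
$$2\kappa_a\Big[\Phi_m(0)+\sum_{k>m}\frac{\cos\pi k\theta}{k}+\ln(\pi\theta^*)\Big]. \tag{16}$$

Here $\Phi_m(0)=\ln m+\gamma+O(1/m)$, with $\gamma$ Euler's constant. The partial sums of $\cos\pi k\theta$ differ from the corresponding integrals by $O(1)$, uniformly for $0<\theta\le1$. Summation by parts shows that the series equals $-\operatorname{Ci}(\pi m\theta)+O(1/m)$, where $\operatorname{Ci}(z)=-\int_z^\infty y^{-1}\cos y\,dy$.

Since $\ln(\theta^*/\theta)=O(t_l)$, replacing $\theta$ by $\theta^*$ in Ci costs $O(\min(t_l,1/(mt_l)))=O(m^{-1/2})$. The identity $\operatorname{Cin}z=\gamma+\ln z-\operatorname{Ci}z$ then turns (16) into $2\kappa_a\operatorname{Cin}(\pi m\theta^*)+o(1)$. Replacing $t_l$ by $t$, and $T/P$ by $1-t$, costs $o(1)$. This proves (4).

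The last assertion follows because $\mathcal R=O(t)$, $m\to\infty$, and Cin is strictly increasing and unbounded. ∎

We now apply the theorem, starting with the ensembles of [6]. Each realization is a multiple of a real symmetric Wigner matrix $H$ of size $N\le CP$, whose entries have all moments finite. We keep its eigenvalues $\lambda_{j_0+j}$, with indices at least $\eta N$ away from both band edges. Let $F_{\rm sc}$ be the semicircle distribution function. Then $x_j=NF_{\rm sc}(\lambda_{j_0+j})-j_0$, and $G(u)$ is proportional to $F_{\rm sc}^{-1}((j_0+Pu)/N)$. Assumption (A) is immediate. Assumption (C) is eigenvalue rigidity: $|\delta_j|\le N^\epsilon$ outside an event of probability smaller than any power of $1/N$ [14,15].

For (D) we use Proposition 4.1 and Lemma 4.2 of Landon and Sosoe [15]. They apply to smoothed steps $f$, and sums of them, with $f'$ supported in the bulk, $\|f'\|_1=O(1)$ and $\|f''\|_1=O(N/p)$. For these functions they state two facts.

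- The characteristic function $\Psi$ of $\operatorname{tr}f(H)-\mathbb E\operatorname{tr}f(H)$ obeys $\Psi'(y)+y\Psi(y)\mathcal V(f)=O^*(p^{-1/2})$ for $|y|\le1$, where $\mathcal V$ is the usual Wigner variance functional.
- The mean is $N\int f\,dF_{\rm sc}+\int f\,d\mu+O^*(p^{-1/2})$, where $\mu$ is a fixed signed measure with a smooth density in the bulk.

After integration by parts, $\mathcal V(f)$ is the quadratic form in $f'$ with kernel
$$\frac1{\pi^2}\ln\left|\frac{\sin\frac12(\vartheta+\vartheta')}{\sin\frac12(\vartheta-\vartheta')}\right|+\text{a kernel smooth in the bulk},\qquad \lambda=2\cos\vartheta .$$
By rigidity, each derivative of $\Psi'+y\Psi\mathcal V$ is $O^*(1)$. Interpolating between this function and its high derivatives shows that its first derivative at zero, $\mathcal V(f)-\operatorname{Var}\operatorname{tr}f(H)$, is $O^*(p^{-1/2})$.

By (5), with $A$ replaced by $P^\epsilon$, $\zeta_j$ equals $\operatorname{tr}f(H)-N\int f\,dF_{\rm sc}-\frac12+O^*(1/p)$ for a smoothed step $f$ at level $j$. Polarization now gives (2) with $\kappa=1/\pi^2$, since smoothing changes the logarithm by only $O(\sqrt{p/P})$ in $L^2$. The same argument applies to $p'$. The total error is $O^*(P^{-0.16})$, so (D) holds for $m\le P^{0.3}$.

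Only (B) distinguishes the three ensembles. With random variance alone, $d=1$. With two matrix sizes, $d=2$. In both cases $m$ may grow arbitrarily slowly, so a large enough fixed $m$ gives (4) to any prescribed accuracy, and every window $L=o(P)$ can be unfolded without correction. With a random band position, the profiles are analytic and uniformly bounded in a fixed complex neighborhood of $[0,1]$. Polynomials of degree $d$ approximate $PG_a$ within $CPe^{-d/C}$. Thus $d=O(\ln P)$ suffices, and (4) holds for $\ln P\ll m\le P^{0.3}$.

For orientation, take $P=4000$ and $m=4$ as in [6], with $\omega=1$. The Cin term is about $0.005$ at $L=100$, $0.11$ at $L=500$ and $0.33$ at $L=1000$. Four modes are too few for a quantitative use of an asymptotic formula, but the sign and the scale agree with the reported departure from RMT.

Next we mix symmetry classes. Let $\theta_j$ be the periodically extended eigenangles of a circular $\beta$ ensemble of size $2P\le N\le CP$. Put $x_j=N\theta_j/2\pi+\text{const}$, with the constant chosen so that the $\delta_j$ sum to zero over a period. Distort each spectrum by any profile obeying (A) and (B). Assumption (C) follows from Lambert's bound [16],
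$$\mathbb P\Big(\max_j|N\theta_j/2\pi-j|>y\Big)\le3Ne^{-\beta y^2/\ln N}.$$

The counting fluctuation $S$ now has zero average over a period. Before the shift by the constant it is stationary, and its Fourier coefficients have modulus $|\sum_je^{ik\theta_j}|/(2\pi|k|)$. The shift changes its local averages by $O^*(1/p')$. Jiang and Matsumoto [17] proved
$$\mathbb E\Big|\sum_je^{ik\theta_j}\Big|^2=\frac{2k}\beta\big(1+O(k/N)\big),\qquad 1\le k\le N/2 .$$
Larger $k$ are negligible because $\phi$ is smooth. By (5) and Parseval's identity, the left side of (2) equals $-\kappa\ln|2\sin(\pi P(u-u')/N)|$ with $L^2$ error $O^*(1/p'+\sqrt{p/P})$. This proves (D) for all $m\le P^{3/5}$.

Theorem 1 therefore holds for an unlabeled mixture of $\beta=1,2,4$, or of any finite set of positive $\beta$. One SVD unfolds all the classes. They share the same cutoff, and each loses an amount proportional to its own $1/\beta$. For a class of size $N$, $\mathcal R=2\kappa\ln[\sin(\pi L/N)/(\pi L/N)]$, the familiar finite-size term of the circular ensembles.

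Poisson spectra violate (C), but they can be recognized and set aside without unfolding. After normalization, $E_{j+p}-2E_j+E_{j-p}$ is $O^*(1)$ for every rigid spectrum, by (7). For a Poisson spectrum obeying (A) it is $(1+o(1))g_j(\delta_{j+p}-2\delta_j+\delta_{j-p})+O^*(1)$. The second differences of $\delta$ are asymptotically normal with variance $2p$, and they are independent on disjoint stretches. Testing whether the maximum absolute value over $j$ exceeds $P^{1/12}$ thus classifies all $M$ spectra correctly, with probability tending to one.

Finally, we ask whether some other unfolding could have a longer range. Consider a class of profiles obeying (A) and lying in a fixed ball around $G(u)=u$, in one of two norms. For the $C^s$ norm, with integer $s\ge2$, put $\ell=P^{1-1/s}$. For the supremum norm of functions analytic in a fixed bounded complex neighborhood of $[0,1]$, put $\ell=P/\ln P$.

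**Theorem 2.** *(i) Let $L\ll\ell$ and $P/\ell\ll m\ll P/L$. For every ensemble with profiles in the class that obeys (C) and (D), $\Sigma^2_{\rm SVD}(L)-\Sigma^2_{\rm id}(L)\to0$.*

*(ii) Let $\eta\ell\le L\le(1-\eta)P$. There are two ensembles with rigid levels and profiles in the class whose observed spectra are identical, but whose values of $\Sigma^2_{\rm id}(L)$ differ by at least a positive constant. No procedure can be consistent for both. SVD unfolding, with $m$ as in (i), is consistent for both on any window of length $o(\ell)$.*

*Proof.* For (i) we check (B) and apply Theorem 1. The analytic case was treated above. In the $C^s$ case, Taylor polynomials on $n$ equal intervals form a space of dimension $sn$ and approximate $PG_a$ within $CPn^{-s}$. We choose $P^{1/s}\ll n\ll m$.

For (ii), take circular-ensemble levels $x^a_j$, independent uniform phases $\varphi_a$, and a wavelength $\lambda\ge C\ell$. Let the observed levels be
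$$E^a_j=x^a_j+\sin(2\pi x^a_j/\lambda+\varphi_a).$$
In the first ensemble the ideal levels are the $x^a_j$, and the profile is proportional to $u+P^{-1}\sin(2\pi Pu/\lambda+\varphi_a)$. For large $C$ this lies in the class. Indeed, the sine term has $s$th derivative at most $(2\pi/C)^s$ in the first case, and modulus at most $P^{-1+2\pi|\operatorname{Im}u|/C}$ in the second. In the second ensemble the profile is $G(u)=u$ and the ideal levels are the $E^a_j$ themselves, so the oscillation is a true level correlation.

Apply Lemma 1 with $h=x-E$. Here $\tau=0$ and $\sigma=O^*(1/\lambda)$. Up to $O^*(1/\lambda)$, $h_j=-\sin(2\pi j/\lambda+\varphi_a)$. The cross term $q(\delta,h)$ has zero mean over the phase. By the law of large numbers, the two ideal variances differ by
$$2\sin^2(\pi L/\lambda)+o(1).$$
With $\lambda=\max(2L,C\ell)$ this stays away from zero. At any window of length $o(\ell)$ the corresponding difference tends to zero, and (i) applies to the first ensemble. ∎

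Theorem 2 also shows how the correction in (4) should be read. For $L\ll\ell$ the number variance can be measured without knowing the profile. For longer windows, (4) is the curve with which SVD-unfolded data must be compared, but the restored part is a prediction of RMT rather than a measurement.

In conclusion, SVD unfolding of a composed ensemble with logarithmic level correlations removes the unknown trends together with all fluctuations below a sharp, computable wave number. This gives the criterion $mL/P\to0$ for its validity and the explicit correction (4) beyond that range. Both hold for mixtures of Wigner–Dyson classes, and the range is optimal for smooth and for analytic profiles. We have not treated the number variance of the Poisson members of a mixture, or the corrections at very small $m$. It would also be interesting to know whether the Sachdev–Ye–Kitaev model satisfies (A)–(D). If it does, (4) would describe the undershoot seen there [4].
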